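# Limit distributions of blocks of random matrices by one transposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenczewski's theorem (*Limit distributions of random matrices*, Theorem 6.1) gives the limit of the blocks of asymptotically free Hermitian random matrices under partial traces. We give a short proof that uses no moment formulas and no interchange of limits. For a partial trace over a block of positive asymptotic dimension, we prove the theorem as stated, with fewer hypotheses. For a block of asymptotic dimension zero, we show that the printed statement is false and prove two corrected versions. One covers exchangeable matrices, including the Gaussian and unitarily invariant ensembles. The other needs no symmetry and covers almost all positions of the blocks. The main step exchanges one index of a small block with one index of a large block.

## 1. The theorem

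### The matrices

Let $Y=(Y_u)_{u\in\mathcal U}$ be Hermitian $n\times n$ random matrices whose entries have finite moments of all orders. Partition $[n]$ into nonempty blocks $N_1,\dots,N_r$ of sizes $n_q$, with $r$ fixed and $n_q/n\to d_q\ge0$. Let $D_q$ be the diagonal projection onto $N_q$, and put
$$
\tau(X)=\frac1n\,\mathbb E\operatorname{Tr}X,\qquad
\tau_q(X)=\frac1{n_q}\sum_{i\in N_q}\mathbb E X_{ii}.
$$
The *symmetric blocks* are $T_{qq}(u)=D_qY_uD_q$ and $T_{pq}(u)=D_pY_uD_q+D_qY_uD_p$ for $p\ne q$. All limits are taken as $n\to\infty$.

### The limit operators

The matricially free Fock space has as an orthonormal basis the strings
$$\xi=(p_0,u_1,p_1,\dots,u_m,p_m),\qquad m\ge0,\quad p_t\in[r],\quad u_t\in\mathcal U.$$
Let $\Psi_q$ be the vector state of the string $\Omega_q=(q)$, and let $\Psi=\sum_qd_q\Psi_q$. Let $P_p$ project onto the strings that begin with $p$. Given real numbers $\kappa_k(u)$, the limiting free cumulants, define
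$$
\ell_u\xi=\sum_p\sqrt{d_p}\,(p,u,\xi),\qquad
\gamma_u=\ell_u^*+\sum_{k\ge0}\kappa_{k+1}(u)\,\ell_u^k .
$$
The series may be read formally. In a vacuum moment with at most $m$ factors $\gamma$, only the terms with $k<m$ contribute, so we may truncate it in any given computation.

Put $\widehat\gamma_{qq}(u)=P_q\gamma_uP_q$ and $\widehat\gamma_{pq}(u)=P_p\gamma_uP_q+P_q\gamma_uP_p$ for $p\neq q$. These are the operators of [L], where $\ell_u$ is called $\wp(u)$ and $\xi$ is written $e_{p_0,p_1}(u_1)\otimes\dots\otimes e_{p_{m-1},p_m}(u_m)$.

### Statement

Consider two hypotheses.

* **(H1)** $\tau(a(Y))\to\Psi(a(\gamma))$ for every noncommutative polynomial $a$.
* **(H2)** The family $Y$ is asymptotically free from $\{D_1,\dots,D_r\}$ under $\tau$.

Theorem 6.1 of [L] assumes (H1), (H2), independence of the $Y_u$, and a uniform bound $\|Y_u\|\le C$. It asserts that, for all choices of indices,
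$$
\tau_q\big(T_{p_1q_1}(u_1)\cdots T_{p_mq_m}(u_m)\big)\longrightarrow
\Psi_q\big(\widehat\gamma_{p_1q_1}(u_1)\cdots\widehat\gamma_{p_mq_m}(u_m)\big).\tag{1}
$$
This is contained in the statement
$$
\tau_q(f(Y,D))\longrightarrow\Psi_q(f(\gamma,P))\quad\text{for every noncommutative polynomial } f.\tag{2}
$$

Call $Y$ *exchangeable* if $(SY_uS^*)_u$ has the same law as $(Y_u)_u$ for every permutation matrix $S$.

**Theorem.** *Assume* (H1) *and* (H2).

**(a)** *If $d_q>0$, then* (2) *holds. The other $d_p$ may vanish.*

**(b)** *If $d_q=0$, the hypotheses of* [L] *do not imply* (1). *Every family satisfying them can be changed in the rows and columns indexed by $N_q$ so that they still hold and* (1) *fails.*

**(c)** *Let $Y$ be exchangeable. In the degenerate case where some $d_p=1$, assume that* (H2) *also holds after $N_p$ is split into two halves. Then* (2) *holds for every $q$. Moreover, for $i\in N_q$,*
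$$f(Y,D)_{ii}\longrightarrow\Psi_q(f(\gamma,P))\quad\text{in }L^2 .$$

**(d)** *Assume no symmetry, but let $Y$ be asymptotically free from deterministic diagonal projections. That is,* (H2) *holds for every sequence of partitions into a fixed number of blocks with convergent proportions. Fix $f$, $q$ and $\varepsilon>0$. Among all partitions of $[n]$ with block sizes $n_1,\dots,n_r$, the fraction for which the two sides of* (2) *differ by more than $\varepsilon$ tends to zero.*

Parts (a), (c) and (d) need neither independence nor a norm bound.

Parts (a) and (b) decide the printed theorem for every $q$. By (b), some correction is unavoidable when $d_q=0$. The proviso in (c) cannot be dropped either (Section 4). That proviso and the hypothesis of (d) both follow from asymptotic freeness from deterministic diagonal matrices, which is the assumption stated in the abstract of [L].

### Previous work and what is new

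The proof in [L] identifies the limit for $d_q>0$ through a tensor realization of the Fock space and a freeness lemma. For $d_q=0$ it uses a moment formula over coloured noncrossing partitions, lets $d_q\to0$, and interchanges two limits using Schatten norm estimates. The interchange is the step that fails. The later survey [L2] restates the theorem and refers to [L] for this case.

Blocks of vanishing dimension have been treated by other methods under unitary invariance.

* Benaych-Georges [B] proved asymptotic freeness with amalgamation for independent unitarily invariant blocks. He allows one vanishing dimension when the singular values are deterministic.
* Shlyakhtenko [S2] and Collins, Hasebe and Sakuma [CHS] treated finite-rank matrices through infinitesimal freeness and cyclic monotone independence. Mingo and Tseng [MT] derived Boolean and monotone block models from infinitesimal freeness.
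* The closest result is that of Cébron, Dahlqvist and Gabriel [CDG, Theorem 1.2]; see also [CG]. Haar-rotated matrices are asymptotically conditionally free from deterministic matrices, with respect to the trace and a vector state. For these ensembles this gives the limit in (c). The proof rests on freeness with error $O(n^{-2})$, obtained by Weingarten calculus or matricial cumulants.

The proof below consists of two elementary lemmas and one induction, and it quotes no theorem.

Lemma 1 describes all the states $\Psi_q$ at once, whether or not $d_q=0$. This removes the moment formula and the limit $d_q\to0$. Its normal-ordering argument is standard; see Shlyakhtenko [S1] and [L, Lemma 2.2]. Part (a) is therefore a streamlined form of the original argument.

The new step is Section 3. It deduces the case $d_q=0$ from ordinary asymptotic freeness, with no rate of convergence and no integration over the unitary group. To my knowledge, (b), (d), and (c) in this generality are new.

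## 2. Reduced words and the proof of (a)

Let $\mathcal A=\mathbb C\langle y_u:u\in\mathcal U\rangle$ with $y_u^*=y_u$, and let $\mathcal B$ be the algebra of complex functions on $[r]$. A polynomial $f$ as in (2) defines an element of their unital free product. We evaluate it in two ways:

* on matrices, by $y_u\mapsto Y_u$ and $b\mapsto\sum_pb(p)D_p$;
* on the Fock space, by $y_u\mapsto\gamma_u$ and $b\mapsto\sum_pb(p)P_p$.

The expressions $f_{ij}$, $\tau(f)$ and $\tau_q(f)$ refer to the first evaluation. The expressions $\Psi(f)$ and $\Psi_q(f)$ refer to the second.

An element $c$ of $\mathcal A$ or $\mathcal B$ is *centred* if $\tau(c)\to0$. For $a\in\mathcal A$ this means $\Psi(a)=0$, by (H1). For $b\in\mathcal B$ it means $\sum_pd_pb(p)=0$. By definition, (H2) says that $\tau(g)\to0$ for every nonempty product $g$ of centred elements taken alternately from $\mathcal A$ and $\mathcal B$.

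A *reduced word of length* $k\ge1$ is such a product that begins and ends in $\mathcal A$:
$$w=a_1b_1a_2\cdots b_{k-1}a_k .$$

**Lemma 1.** *Fix $f$ and $q$. There are finitely many reduced words $w_t$ and constants $\lambda_t$, independent of $n$, such that*
$$f_{ii}=\Psi_q(f)+\sum_t\lambda_t\,(w_t)_{ii}\qquad\text{for all } i\in N_q.$$

*Proof.* We first show that $\Psi_q(w)=0$ for every reduced word $w$. The definitions give
$$
\ell_u^*\Omega_q=0,\qquad \ell_u^*\,b\,\ell_v=\delta_{uv}\Big(\sum_pd_p\,b(p)\Big)1\quad(b\in\mathcal B).\tag{3}
$$
In particular $\ell_u^*\ell_v=\delta_{uv}$. Hence each $a(\gamma)$ is a constant plus a linear combination of nonempty monomials in which all the $\ell$'s stand to the left of all the $\ell^*$'s. These monomials vanish under every $\Psi_p$. So the constant is $\Psi(a)$, which is zero when $a$ is centred.

It therefore suffices to consider $M_1b_1M_2\cdots b_{k-1}M_k$, where the $M_t$ are such monomials. If this product begins with an $\ell$ or ends with an $\ell^*$, it vanishes under $\Psi_q$. Otherwise some $\ell^*$ is followed by an $\ell$. This can only happen across a centred $b_t$, and then the product is zero by (3). Thus $\Psi_q(w)=0$.

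Next, the free product is spanned by $1$ and the alternating centred products. To see this, write each letter of an alternating product as a scalar plus a centred element, and induct on the number of letters. Hence
$$f=b_0+\sum_tb_tw_tb_t'$$
with $b_0,b_t,b_t'\in\mathcal B$ and $w_t$ reduced. Since $P_p\Omega_q=\delta_{pq}\Omega_q$, we get $\Psi_q(f)=b_0(q)$. Taking the $(i,i)$ entry proves the lemma, with $\lambda_t=b_t(q)b_t'(q)$. ∎

**Proof of (a).** Let $d_q>0$ and let $w$ be reduced. Both $w$ and $(D_q-d_q)w$ are alternating centred products. By (H2),
$$
\tau_q(w)=\frac n{n_q}\Big(\tau\big((D_q-d_q)w\big)+d_q\,\tau(w)\Big)\longrightarrow0.\tag{4}
$$
Now take expectations in Lemma 1 and average over $i\in N_q$. ∎

## 3. One transposition and the proof of (c)

In this section we keep the bound $\|Y_u\|\le C$ of [L], so the entries of any fixed word are uniformly bounded. Section 5 removes this assumption.

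By Lemma 1, it suffices to prove that
$$
w_{ii}\to0\ \text{ in }L^2\qquad\text{for every reduced word $w$ and for $i$ in any block.}\tag{5}
$$
By exchangeability, the law of $w_{ii}$ depends only on the block that contains $i$. In particular, $\mathbb Ew_{ii}=\tau_q(w)$ for $i\in N_q$.

Splitting a block keeps reduced words reduced. By the proviso in (c), we may therefore assume that at least two of the $d_p$ are positive.

A *cutting* of a reduced word $w=a_1b_1\cdots b_{k-1}a_k$ is a choice of a subset, possibly empty, of its $k-1$ letters from $\mathcal B$. We write it as
$$w=w_0c_1w_1\cdots c_sw_s,$$
where $c_1,\dots,c_s$ are the chosen letters. The pieces $w_t$ are again reduced words.

**Lemma 2.** *Let $d_p>0$, $q\ne p$, $j\in N_p$ and $i\in N_q$. Put $\beta(b)=b(q)-b(p)$. For every reduced word $w$, the entry $w_{ii}$ has the same law as*
$$
\sum_{\text{cuttings of }w}\beta(c_1)\cdots\beta(c_s)\,(w_0)_{jj}(w_1)_{jj}\cdots(w_s)_{jj}+R,\tag{6}
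$$
*where $R\to0$ in $L^2$.*

*Proof.* Let $S$ be the matrix of the transposition $(i\ j)$. Let $\Delta=e_je_j^*-e_ie_i^*$, where $e_1,\dots,e_n$ is the standard basis. Then
$$SbS=b+\beta(b)\Delta\qquad(b\in\mathcal B).$$
We have $w_{ii}=(SwS)_{jj}$, and $SYS$ has the law of $Y$. Hence
$$
w_{ii}\overset{\text{law}}=\Big(a_1\big(b_1+\beta(b_1)\Delta\big)a_2\cdots\big(b_{k-1}+\beta(b_{k-1})\Delta\big)a_k\Big)_{jj}.\tag{7}
$$
Multiply out. The terms that take $e_je_j^*$ from every $\Delta$ they contain form the sum in (6). In any other term, the rightmost $e_ie_i^*$ produces a factor $v_{ij}$, where $v$ is a reduced word.

Permutations of $N_p$ fix $i$ and preserve all the blocks. So the entries $v_{il}$ with $l\in N_p$ all have the same law, and
$$
\mathbb E|v_{ij}|^2=\frac1{n_p}\,\mathbb E\sum_{l\in N_p}|v_{il}|^2\le\frac{\mathbb E\|v\|^2}{n_p}\longrightarrow0.\tag{8}
$$
The remaining factors are bounded, so each of these terms tends to zero in $L^2$. ∎

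**Proof of (5).** Choose $p\ne p'$ with $d_p,d_{p'}>0$, and take $j\in N_p$. We first show, by induction on the length, that $v_{jj}\to0$ in $L^2$ for every reduced word $v$.

Put $b=D_{p'}-d_{p'}$, and apply Lemma 2 with $q=p'$ to the reduced word
$$w=v^*\,b\,v .$$
Here $\beta(b)=1$. There are three kinds of cuttings.

* The empty cutting contributes $w_{jj}$.
* The cutting at the middle letter alone contributes $|v_{jj}|^2$.
* Any other cutting has a first or last piece shorter than $v$. Its contribution tends to zero by the induction hypothesis. If $v$ has length one, there is no such cutting.

Taking expectations gives
$$
\mathbb E|v_{jj}|^2=\tau_{p'}(w)-\tau_p(w)+o(1).
$$
Both partial traces tend to zero by (4). This completes the induction and proves (5) on $N_p$.

Now take any $q\ne p$, with $d_q$ positive or zero. Every term of (6) tends to zero in $L^2$, so (5) holds on $N_q$. This proves (c). ∎

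## 4. Why the correction is needed

**Proof of (b).** Let $d_q=0$, and let $Y$ satisfy the hypotheses of [L]. Choose $c_u\in\{0,1\}$ with $c_u\ne\kappa_1(u)$, and put
$$\widetilde Y_u=(1-D_q)Y_u(1-D_q)+c_uD_q .$$
These matrices are Hermitian, independent and uniformly bounded. Moreover, $\widetilde Y_u-Y_u$ has rank at most $2n_q=o(n)$.

Consider a fixed product of the $Y_u$ and of uniformly bounded deterministic matrices. Replacing $Y$ by $\widetilde Y$ changes it by a matrix of bounded norm and rank $o(n)$. Its normalized trace therefore changes by $o(1)$. So (H1) and (H2) persist. If $Y$ is asymptotically free from all bounded deterministic diagonal matrices, then so is $\widetilde Y$. However,
$$\tau_q(D_q\widetilde Y_uD_q)=c_u\ne\kappa_1(u)=\Psi_q(\widehat\gamma_{qq}(u)).$$
Thus (1) fails already for $m=1$. ∎

The smallest example is $Y=\operatorname{diag}(0,\dots,0,1)$, with $N_1=[n-1]$, $N_2=\{n\}$ and all $\kappa_k=0$. The continuity estimate in [L] controls the full normalized trace. It does not survive the factor $n/n_q$ that converts this trace into $\tau_q$.

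**The proviso in (c).** Take $(d_1,d_2)=(1,0)$, and let $Y$ be diagonal with independent uniform signs. It is exchangeable. It satisfies (H1) with the free cumulants of the symmetric Bernoulli law, for which $\kappa_2=1$. It satisfies (H2) trivially, because every centred element of $\mathcal B$ has rank $o(n)$. Yet $T_{12}=0$, whereas $\Psi_2(\widehat\gamma_{12}^{\,2})=d_1\kappa_2=1$.

## 5. Complements

### Removing the norm bound

Section 3 used the norm bound in two places: in (8), and to discard products of entries in which one factor tends to zero in $L^2$.

By (H2) and the spanning property in Lemma 1, $\tau(f)$ converges for every $f$. Hence, for each reduced word $v$,
$$\mathbb E\|v\|^2\le\big(n\,\tau((v^*v)^2)\big)^{1/2}=O(\sqrt n),$$
and (8) still holds.

For the second use, note that $\mathbb E|XZ|^2\le\|X\|_{L^2}\|XZ^2\|_{L^2}$. So it is enough to show that each moment of $v_{jj}$, $v_{ij}$, $v_{ji}$ and $v_{ii}$ is bounded in $n$, where $i$ and $j$ are as in Lemma 2.

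For any index $l$ and any integer $s\ge1$, the spectral theorem and Jensen's inequality give
$$|v_{lj}|^{2s}\le\big((v^*v)_{jj}\big)^s\le\big((v^*v)^s\big)_{jj}.$$
The expectation of the right side is
$$\tau_p((v^*v)^s)\le\frac n{n_p}\,\tau((v^*v)^s)=O(1).$$
This handles $v_{jj}$, $v_{ij}$ and $v_{ji}=\overline{(v^*)_{ij}}$.

Finally, the exact identity (7) expresses $v_{ii}$, in law, as a fixed polynomial in entries of these three kinds and in $(i,i)$ entries of shorter reduced words. Induction on the length bounds its moments. ∎

### Proof of (d)

Let $\Pi$ be a uniform random permutation matrix independent of $Y$, and put $Y'_u=\Pi^*Y_u\Pi$. The family $Y'$ is exchangeable and satisfies (H1).

Take any sequence of partitions as in the hypothesis of (d), and any alternating centred product $g$. Then
$$|\tau(g(Y',D))|\le\max_S|\tau(g(Y,SDS^*))|,$$
where $S$ runs over the permutation matrices. The right side tends to zero, by the hypothesis applied to the sequence of maximizing partitions. So $Y'$ satisfies (H2) for every such sequence of partitions, and (c) applies to it. Therefore
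$$\frac1{n_q}\sum_{i\in N_q}f(Y',D)_{ii}\longrightarrow\Psi_q(f)\quad\text{in }L^2.$$
The same convergence holds for the conditional expectation given $\Pi$. That conditional expectation is the left side of (2) for $Y$ and the partition with projections $\Pi D_p\Pi^*$. This partition is uniformly distributed among those with the given block sizes. Chebyshev's inequality finishes the proof. ∎

### The ensembles of [L]

Independent GUE matrices are exchangeable. So are independent unitarily invariant Hermitian matrices; suppose these have uniformly bounded norms and almost sure deterministic limiting spectral laws. For both classes, Voiculescu's asymptotic freeness theorem gives (H1), and gives (H2) for every sequence of partitions with convergent proportions ([V], [HP, Chapter 4]). This is also how [L] verifies the hypotheses.

Part (c) therefore gives (1) for these ensembles for every $q$. Any number of the $d_q$ may vanish, and the corresponding sizes $n_q=o(n)$ are arbitrary.

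Multiplying $T_{pq}(u)$ and $\widehat\gamma_{pq}(u)$ by $\sqrt{v_{pq}(u)}$ gives the result for Gaussian matrices with block variances $v_{pq}(u)/n$, which is [L, Corollary 6.2]. Gaussian matrices have no deterministic norm bound, so this application uses the first part of this section.
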